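\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}

\begin{document}
\pagestyle{plain}

\title{A Dirichlet problem for semi-positive effective divisors of numerical dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32J25; Secondary 32U05, 14C20, 32D15}
\keywords{Semi-positive line bundles; Numerical dimension one; Ueda theory;
Dirichlet problem; Hartogs extension phenomenon}

\begin{abstract}
We give a short proof of Koike's theorem that an effective nef divisor of
numerical dimension one on a compact K\"ahler manifold is semi-positive if and
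only if its line bundle is unitary flat near its support. The flat metric is the
solution of a linear Dirichlet problem, and its flatness follows from one Stokes
formula applied twice. Only the support of the divisor has to be compact, and in
dimension two the K\"ahler condition is not needed. We also deduce Koike's
results on semi-ampleness and on the Hartogs extension phenomenon.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $D$ be an
effective divisor on $X$ with support $Y$. The line bundle $[D]$ is called
\emph{semi-positive} if it carries a $C^\infty$ Hermitian metric with
semi-positive Chern curvature. This paper concerns the effect of this condition
on the neighborhoods of $Y$ when the \emph{numerical dimension} ${\rm nd}([D])$
is one, that is, when $c_1(D)\neq0$ and $c_1(D)^2=0$ in $H^*(X,\mathbb{R})$.

For a curve $Y$ with normal bundle of degree zero in a surface, Ueda \cite{U}
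studied whether $[Y]$ is unitary flat on some neighborhood of $Y$. Brunella
\cite{B} related this property to semi-positivity for the blow-up of
$\mathbb{P}^2$ at nine points. Koike proved that the two properties are
equivalent for non-singular hypersurfaces with unitary flat normal bundle
\cite{Ko22, Ko24}, and then treated arbitrary effective divisors in \cite{Ko25}.
Our purpose is to give a short proof of his main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Ko25}}]\label{thm:main}
Let $D$ be an effective nef divisor with support $Y$ on a compact K\"ahler
manifold $X$, and suppose that ${\rm nd}([D])=1$. The following are equivalent.\\
$(i)$ $[D]$ is semi-positive.\\
$(ii)$ $[D]$ is unitary flat on some neighborhood of $Y$.\\
$(iii)$ $Y$ can be covered by open sets $V_j\subset X$ carrying holomorphic
functions $s_j$ such that $s_j^{-1}(0)=V_j\cap Y$ and $|s_j/s_k|\equiv1$ on
$V_j\cap V_k$.
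\end{theorem}

If $[D]|_Y$ is torsion, one obtains a global conclusion of the kind predicted for
$K_X$ by the abundance conjecture. By a \emph{fibration} we mean a proper
surjective holomorphic map with connected fibers.

\begin{theorem}[{\cite[Theorem 1.2]{Ko25}}]\label{thm:tor}
Let $D\neq0$ be an effective divisor with support $Y$ on a connected compact
K\"ahler manifold $X$. Suppose that $[mD]|_Y$ is holomorphically trivial for some
integer $m>0$. Then $[D]$ is semi-positive if and only if $m'D=\pi^*D_R$ for some
integer $m'>0$, some fibration $\pi\colon X\to R$ onto a compact Riemann surface,
and some effective divisor $D_R$ on $R$.
\end{theorem}

The difficult part of Theorem \ref{thm:main} is to obtain flatness from
semi-positivity. The proof in \cite{Ko25} considers
$\psi=-\log|\sigma|_h^2$, where $\sigma$ is the canonical section and $h$ is a
semi-positively curved metric. It shows that all level sets of $\psi$ near $Y$
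are non-singular, connected and Levi-flat, and then distinguishes two cases
according to the behavior of the Levi foliations. In one case, $\psi$ is made
pluriharmonic by solving an ordinary differential equation with control of the
solution along $Y$. In the other, there are compact leaves, and a fibration of
$X$ is constructed by a result of \cite{Ko24}, which requires $X$ to be compact.

We work instead with one smoothly bounded neighborhood $V$ of $Y$, whose boundary
is a regular level set of $\psi$. We take the metric on $[D]|_{\overline V}$ that
agrees with $h$ on $\del V$ and whose curvature has zero trace. A Stokes formula,
applied first to $h$ and then to the new metric, shows that the new metric is
flat. There is no distinction of cases, and neither the foliations nor the
singularities of $Y$ play any role. The argument also proves more.

\begin{theorem}\label{thm:general}
Let $(X,\omega)$ be a Hermitian manifold of dimension $n\geq2$, assumed to be
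K\"ahler if $n\geq3$. Let $D$ be an effective divisor on $X$ with compact support
$Y$. If $[D]$ is semi-positive and $(D^2.\,\omega^{n-2})=0$, then $[D]$ is unitary
flat on a neighborhood of $Y$.
\end{theorem}

For $X$ K\"ahler and $Y$ connected, \cite[Theorem 1.3]{Ko25} states that either
this conclusion holds or there are families of compact hypersurfaces arbitrarily
close to $Y$. Theorem \ref{thm:general} shows that the second alternative can be
omitted. For a non-singular curve in a non-compact surface, it confirms a
conjecture of Koike and Ogawa, recorded as open in \cite[\S2]{CFSTZ}.

Both steps of the proof have precedents. The first application of the Stokes
formula is the Levi-flatness argument of \cite[\S3.3]{Ko25}, which builds on
Demailly \cite{De87}, Nemirovski \cite{N}, and Fu and Shaw \cite{FS}; we need it
on one level set only. The second adapts the classical integration by parts
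which shows that certain harmonic functions on K\"ahler domains are
pluriharmonic, see Grauert and Riemenschneider \cite{GR} and Napier and
Ramachandran \cite{NR}. The boundary value problem is the rank one case of the
one studied by Donaldson \cite{Do}. What we add is the observation that the first
step removes exactly the boundary term that obstructs the second.

Finally, we turn to holomorphic functions on $X\setminus Y$. Ohsawa \cite{O}
proved a Hartogs type theorem on $X\setminus Y$ when $[D]|_Y$ is semi-positive
and not flat (see also \cite{F}). Combining it with Theorem \ref{thm:general},
we recover the following dichotomy.

\begin{theorem}[{\cite[Theorem 1.4]{Ko25}}]\label{thm:hartogs}
Let $D$ be an effective divisor with non-empty connected support $Y$ on a
connected compact K\"ahler manifold $X$. If $[D]$ is semi-positive, then exactly
one of the following holds.\\
$(i)$ A positive rational multiple of $D$ is a fiber $\pi^*\{p\}$ of a fibration
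$\pi\colon X\to R$ onto a compact Riemann surface.\\
$(ii)$ For every connected open neighborhood $U$ of $Y$, every holomorphic
function on $U\setminus Y$ extends holomorphically to $X\setminus Y$.
\end{theorem}

The paper is organized as follows. In \S2 we fix the setting and state the
standard facts we use. In \S3 we prove the Stokes formula and two elementary
lemmas, and in \S4 we prove the four theorems. The implication
$(i)\Rightarrow(ii)$ of Theorem \ref{thm:main} needs only
\S\ref{ss:stokes} and \S\ref{ss:general}. In \S5 we give two examples and a
variant of the proof for compact $X$. No result of \cite{Ko22, Ko24, Ko25} is used
in the proofs.

\section{Preliminaries}

\subsection{Notation and conventions}
We put $d^c=\frac{1}{4\pi\sqrt{-1}}(\del-\delbar)$. For a $C^\infty$ Hermitian
metric $h$ on $[D]$ we write $\theta_h=\frac{\sqrt{-1}}{2\pi}\Theta_h$, so that
$\theta_{he^{-u}}=\theta_h+dd^cu$. If $\sigma$ is the canonical section of $[D]$
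and $T_D$ is the current of integration along $D$, the Poincar\'e--Lelong formula
\cite[Chapter III, (2.15)]{De} reads
\begin{equation}\label{eq:PL}
dd^c\log|\sigma|_h^2=T_D-\theta_h .
\end{equation}

A line bundle is \emph{unitary flat} if it has local holomorphic frames with
locally constant transition functions of modulus one. This is equivalent to the
existence of a \emph{flat} metric, that is, one with zero curvature. Indeed, the
local weights of a flat metric are real parts of holomorphic functions, so there
are local holomorphic frames of norm one.

Let $(X,\omega)$ be as in Theorem \ref{thm:general}; note that $\omega^{n-2}$ is
closed. For a divisor $E$ and a compact irreducible hypersurface $C$, we set
\[
(E.\,C):=\int_Cc_1(E)\wedge\omega^{n-2}.
\]
If $E$ is effective and $C\not\subset{\rm Supp}\,E$, this is the volume of the
cycle $E\cap C$, so it is positive when $C$ meets ${\rm Supp}\,E$. If
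$D=\sum m_\nu Y_\nu$ is the irreducible decomposition, we set
\begin{equation}\label{eq:D2}
(D^2.\,\omega^{n-2}):=\sum_\nu m_\nu(D.\,Y_\nu)
=\langle T_D,\theta_h\wedge\omega^{n-2}\rangle .
\end{equation}
For compact $X$ this equals $\int_Xc_1(D)^2\wedge\omega^{n-2}$.

\subsection{Standing assumptions and setting}\label{ss:setting}
Let $(X,\omega)$ be as above and connected, and let $D\neq0$ be an effective
divisor with compact support $Y$. Fix a metric $h$ on $[D]$, and put
\[
\theta:=\theta_h,\qquad \rho:=\log|\sigma|_h^2 .
\]
Choose an open neighborhood $W\Subset X$ of $Y$ with $W\neq X$, as small as we
like. By Sard's theorem, $\rho|_{X\setminus Y}$ has a regular value smaller than
$\min_{\del W}\rho$. After multiplying $h$ by a constant, we may assume that this
value is $0$. Then
\[
V:=\{x\in W\mid\rho(x)<0\}\Subset W
\]
is a neighborhood of $Y$ with smooth boundary $\del V=W\cap\{\rho=0\}$. Each
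component of $V$ has non-empty boundary, because $X$ is connected and $V\neq X$.
We orient $\del V$ as the boundary of $V$, denote the inclusion by
$\iota\colon\del V\to X$, and put
\[
\mu:=\iota^*(d^c\rho\wedge\theta\wedge\omega^{n-2}).
\]
If $\theta\geq0$, then $d\rho\wedge d^c\rho\wedge\theta\wedge\omega^{n-2}\geq0$.
Since $\rho$ increases outwards, this means that
\begin{equation}\label{eq:mu}
\mu\geq0\quad\text{on }\del V .
\end{equation}

\begin{remark}\label{rmk:flat}
If $[D]$ is unitary flat near $Y$, we can take $W$ small and $h$ flat near
$\overline W$, extending the flat metric by a partition of unity. Write
$\sigma=s_je_j$ in local holomorphic frames $e_j$ of norm one. Then
$\rho=\log|s_j|^2$ on $W$, and each $s_j/s_k$ is locally constant of modulus one.
\end{remark}

\subsection{Two standard facts}
First, let $\alpha$ be a real $(1,1)$-form with eigenvalues
$\lambda_1,\dots,\lambda_n$ with respect to $\omega$. Then
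$n\,\alpha\wedge\omega^{n-1}=(\sum\lambda_j)\,\omega^n$ and
$n(n-1)\,\alpha^2\wedge\omega^{n-2}=((\sum\lambda_j)^2-\sum\lambda_j^2)\,\omega^n$.
Writing $|\alpha|^2=\sum\lambda_j^2$, we get
\begin{equation}\label{eq:HR}
\alpha\wedge\omega^{n-1}=0\quad\Longrightarrow\quad
\alpha^2\wedge\omega^{n-2}=-\frac{|\alpha|^2}{n(n-1)}\,\omega^n .
\end{equation}

Second, for every real $C^\infty$ $(n,n)$-form $\Omega$ on $\overline V$ there is
a real function $u\in C^\infty(\overline V)$ with
\begin{equation}\label{eq:Dir}
dd^cu\wedge\omega^{n-1}=\Omega\ \text{ on }V,\qquad u=0\ \text{ on }\del V.
\end{equation}
For K\"ahler $\omega$ this is the Dirichlet problem for the Laplace--Beltrami
operator \cite[Chapter 5, \S1]{T}. For Hermitian $\omega$ the operator changes by
a vector field. The problem therefore still has index zero, and its kernel is
trivial by the maximum principle.

\section{Preparatory results for the proofs of the main theorems}

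\subsection{A Stokes formula}\label{ss:stokes}
We use the setting of \S\ref{ss:setting}.

\begin{proposition}\label{prop:key}
Let $u\in C^\infty(\overline V)$ be real and zero on $\del V$, and let $a$ be the
function on $\del V$ such that $du=a\,d\rho$ at each point of $\del V$. Then
\begin{equation}\label{eq:key}
\int_V(\theta+dd^cu)^2\wedge\omega^{n-2}
=(D^2.\,\omega^{n-2})-\int_{\del V}(1-a)^2\mu .
\end{equation}
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(V)$ equal to $1$ near $Y$. The compactly supported
current $dd^c(\chi\rho)$ vanishes on the closed form $\theta\wedge\omega^{n-2}$,
and Stokes' theorem applies to the smooth function $(1-\chi)\rho$. Hence
$\int_Vdd^c\rho\wedge\theta\wedge\omega^{n-2}=\int_{\del V}\mu$. By
\eqref{eq:PL} and \eqref{eq:D2}, this is \eqref{eq:key} for $u=0$.

For general $u$, Stokes' theorem gives
\[
\int_V\bigl((\theta+dd^cu)^2-\theta^2\bigr)\wedge\omega^{n-2}
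=\int_{\del V}d^cu\wedge(2\theta+dd^cu)\wedge\omega^{n-2}.
\]
We have $\iota^*d^cu=a\,\iota^*d^c\rho$. Applying $d$ and using
$dd^c\rho=-\theta$ near $\del V$, we get
$\iota^*dd^cu=da\wedge\iota^*d^c\rho-a\,\iota^*\theta$. As
$d^c\rho\wedge d^c\rho=0$, the boundary integrand is $(2a-a^2)\mu$. Adding the
formula for $u=0$ gives \eqref{eq:key}.
\end{proof}

\subsection{Divisors supported on a connected hypersurface}
The next lemma is a form of Zariski's lemma, with its usual proof.

\begin{lemma}\label{lem:zariski}
Let $E'$ be an effective divisor with compact connected support $Z$, and let
$E\neq0$ be an effective divisor supported in $Z$. If $(E.\,C)=(E'.\,C)=0$ for
every irreducible component $C$ of $Z$, then $E=qE'$ for a rational number $q>0$.
\end{lemma}

\begin{proof}
Let $q$ be the least number for which $G:=qE'-E$ is effective. It is rational
and positive, and some component of $Z$ does not occur in $G$. If $G\neq0$, then
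by connectedness there is a component $C$ that does not occur in $G$ but meets
${\rm Supp}\,G$. Then $(G.\,C)>0$, contrary to the assumption.
\end{proof}

\subsection{Fibrations from locally defined functions}
The following lemma is needed only for Theorems \ref{thm:tor} and
\ref{thm:hartogs}. Its proof is the classical construction of meromorphic
functions on a compact Riemann surface; compare also \cite[Lemma 2.1]{F}.

\begin{lemma}\label{lem:cousin}
Let $X$ be a connected compact complex manifold, and let $f$ be a holomorphic
function on an open set $U\subset X$ whose zero set $Z$ is a non-empty compact
hypersurface. Then $k\,{\rm div}f=\pi^*D_R$ for some integer $k>0$, some
fibration $\pi\colon X\to R$ onto a compact Riemann surface, and some effective
divisor $D_R$.
\end{lemma}

\begin{proof}
The functions $f^{-1},f^{-2},\dots$ on $U\setminus Z$ are \v{C}ech cocycles for
the covering $\{U,X\setminus Z\}$. Since $H^1(X,\mathcal{O}_X)$ is
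finite-dimensional, there is a polynomial $P$ of degree $k\geq1$ such that
$P(1/f)=\Phi-g$ with $\Phi\in\mathcal{O}(X\setminus Z)$ and $g\in\mathcal{O}(U)$.
The function $f^k\Phi$ is holomorphic on $U$ and has no zero on $Z$. Thus $\Phi$
is a holomorphic map $X\to\mathbb{P}^1$ with $\Phi^*\{\infty\}=k\,{\rm div}f$.
Its Stein factorization gives $\pi$ and $D_R$.
\end{proof}

\section{Proof of the main theorems}

For $n=1$, Theorems \ref{thm:main}, \ref{thm:tor} and \ref{thm:hartogs} are
elementary facts about compact Riemann surfaces, so we assume $n\geq2$.

\subsection{Proof of Theorem \ref{thm:general}}\label{ss:general}
Each term of the sum \eqref{eq:D2} is non-negative, so the hypotheses hold on
each connected component of $X$. We may therefore use the setting of
\S\ref{ss:setting}, with $\theta\geq0$.

First apply \eqref{eq:key} with $u=0$:
\[
0\leq\int_V\theta^2\wedge\omega^{n-2}=-\int_{\del V}\mu .
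\]
Together with \eqref{eq:mu}, this gives $\mu\equiv0$.

Next use \eqref{eq:Dir} to choose $u$, zero on $\del V$, such that
$\alpha:=\theta+dd^cu$ satisfies $\alpha\wedge\omega^{n-1}=0$. Since
$\mu\equiv0$, formulas \eqref{eq:HR} and \eqref{eq:key} give
\[
-\frac{1}{n(n-1)}\int_V|\alpha|^2\,\omega^n=\int_V\alpha^2\wedge\omega^{n-2}=0 .
\]
Hence $\alpha\equiv0$, and $he^{-u}$ is a flat metric on $[D]|_V$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Since ${\rm nd}([D])=1$, we have $c_1(D)^2=0$. We use only this and nefness, so
we may assume that $X$ is connected and $D\neq0$. Fix a K\"ahler form $\omega$.
Then $(D^2.\,\omega^{n-2})=0$.

The implication $(i)\Rightarrow(ii)$ is Theorem \ref{thm:general}, and
$(ii)\Rightarrow(iii)$ is Remark \ref{rmk:flat}.

To prove $(iii)\Rightarrow(ii)$, note that the $s_j$ define an effective divisor
$D'$ with support $Y$, and that $[D']$ is unitary flat near $Y$. So
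$(D'.\,Y_\nu)=0$ for all $\nu$. As $D$ is nef, the terms of \eqref{eq:D2} are
non-negative, so $(D.\,Y_\nu)=0$ as well. By Lemma \ref{lem:zariski}, near each
connected component of $Y$ we have $D=qD'$ for some rational $q>0$. The $q$-th
power of a flat metric on $[D']$ is a flat metric on $[D]$ there.

For $(ii)\Rightarrow(i)$ we use the usual gluing construction (cf.\ \cite{B}).
Take $h$ and $V$ as in Remark \ref{rmk:flat}. Let $\chi$ be a smooth concave
function on $\mathbb{R}$ with $\chi(t)=t$ for $t\leq-2$ and $\chi$ constant for
$t\geq-1$. Put $\widetilde\rho=\chi\circ\rho$ on $V\setminus Y$ and
$\widetilde\rho=\chi(0)$ outside $V$. This function is smooth on $X\setminus Y$
and equals $\rho$ near $Y$, so $he^{\widetilde\rho-\rho}$ extends to a $C^\infty$
metric on $[D]$. Its curvature is zero near $Y$ and outside $V$. On
$V\setminus Y$ it is
$-dd^c\widetilde\rho=-\chi''(\rho)\,d\rho\wedge d^c\rho\geq0$. \qed

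\subsection{Proof of Theorem \ref{thm:tor}}
Suppose that $m'D=\pi^*D_R$. Then $D_R$ has positive degree, so $[D_R]$ has a
positively curved metric. The $m'$-th root of its pull-back is a semi-positively
curved metric on $[D]$.

Conversely, let $[D]$ be semi-positive, and let $\tau$ be a nowhere vanishing
holomorphic section of $[mD]|_Y$. The existence of $\tau$ implies
$(D.\,Y_\nu)=0$ for all $\nu$, so Theorem \ref{thm:general} applies. Write
$\tau=\tau_je_j^m$ with $e_j$ as in Remark \ref{rmk:flat}. The functions
$|\tau_j|$ glue to a function on the compact space $Y$, so the $\tau_j$ are
locally constant by the maximum principle. Thus $\tau$ is a section over $Y$ of
the sheaf of flat sections of $[mD]$. A section of a sheaf over a compact set
extends to a neighborhood, so $\tau$ extends to a nowhere vanishing flat section
near $Y$. Now apply Lemma \ref{lem:cousin} to $f=\sigma^m/\tau$, whose divisor is
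$mD$. \qed

\subsection{Proof of Theorem \ref{thm:hartogs}}
Assume $(i)$, and let $w$ be a coordinate on a disc $\Delta\subset R$ around $p$.
The function $w\circ\pi$ is non-constant and holomorphic on the connected
neighborhood $\pi^{-1}(\Delta)$ of $Y$. It cannot extend to the compact manifold
$X$, so $(ii)$ fails.

Now assume that $(ii)$ fails. Then there are a connected open neighborhood $U$ of
$Y$ and a non-constant $F\in\mathcal{O}(U\setminus Y)$. Ohsawa's theorem
\cite[Theorem 0.2]{O} states that $(ii)$ holds if $[D]$ has a metric whose
curvature is semi-positive on the Zariski tangent spaces of $Y$ and is non-zero
on one of them. By \eqref{eq:D2}, we must therefore have
$(D^2.\,\omega^{n-2})=0$. So Theorem \ref{thm:general} applies, and we can take
$V\Subset U$ and $s_j$ as in Remark \ref{rmk:flat}.

The compact set $\del V=\{|s_j|=1\}$ is foliated by the non-singular complex
hypersurfaces $\{s_j={\rm const}\}$. Let $\Gamma$ be a leaf through a point where
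$|F|$ attains its maximum on $\del V$. By the maximum principle, $F$ equals a
constant $c$ on $\Gamma$. Since $U\setminus Y$ is connected and $F\not\equiv c$,
a small flow box contains only finitely many plaques on which $F\equiv c$. Hence
$\Gamma$ is a compact submanifold.

For $x\in\Gamma$, the germ of $s_j/s_j(x)-1$ at $x$ does not depend on $j$. As
$s_j$ is locally constant on $\Gamma$, these germs glue to a holomorphic function
with zero set $\Gamma$ on a neighborhood of $\Gamma$. Lemma \ref{lem:cousin}
gives a fibration $\pi\colon X\to R$ such that $\Gamma$ is a fiber. Since $Y$ is
connected and disjoint from $\Gamma$, its image is a point $p\in R$.

Put $E'=\pi^*\{p\}=\sum_Cn_CC$. The bundle $[E']$ is trivial near $\pi^{-1}(p)$,
so $(E'.\,C)=0$ for each $C$. Therefore
\[
\sum_Cn_C(D.\,C)=\int_Xc_1(D)\wedge c_1(E')\wedge\omega^{n-2}
=\sum_\nu m_\nu(E'.\,Y_\nu)=0 .
\]
Each $(D.\,C)$ is non-negative by semi-positivity, and hence zero. Lemma
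\ref{lem:zariski} now gives $(i)$. \qed

\section{Examples and discussions}

\subsection{Examples}
Let $D=\pi^*\{p\}$ for a fibration $\pi\colon X\to R$, and suppose that $h$ is
pulled back from $R$ and that $V=\pi^{-1}(\Delta)$ for a disc $\Delta$. Then the
function $\rho-u$ from \S\ref{ss:general} is the pull-back of the Green function
of $\Delta$ with pole at $p$. In general this Green function is not a function of
$\rho$. This explains why reparametrizing $\rho$ does not suffice in the presence
of compact leaves, while the Dirichlet problem does.

For $n\geq3$, semi-positivity and the vanishing of $c_1(D)$ do not imply flatness
near $Y$ without the K\"ahler condition. Let $Y$ be the Hopf surface
$(\mathbb{C}^2\setminus\{0\})/(z\sim2z)$, and let $N$ be the pull-back of
$\mathcal{O}(1)$ by the projection $Y\to\mathbb{P}^1$. Let $X$ be the total space
of $N$ and $D=Y$ its zero section. Then $[D]$ is the pull-back of $N$, so it is
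semi-positive, and $H^2(X,\mathbb{R})=0$. But $[D]|_Y=N$ has a non-trivial section
with a zero, so it is not unitary flat, by the maximum principle.

\subsection{A variant for compact manifolds}
When $X$ is connected, compact and K\"ahler, the implication $(i)\Rightarrow(ii)$
of Theorem \ref{thm:main} can also be proved without a boundary. Let
$\theta\geq0$ and $\eta=|\sigma|_h^2$. The form $\theta^2\wedge\omega^{n-2}$ is
non-negative with integral zero, so it vanishes. On $X\setminus Y$ we have
$dd^c\eta=\eta^{-1}d\eta\wedge d^c\eta-\eta\theta$. Integrating this against
$\theta\wedge\omega^{n-2}$ gives
$d\eta\wedge d^c\eta\wedge\theta\wedge\omega^{n-2}\equiv0$. So, where
$d\eta\neq0$, the semi-positive form $\theta$ has zero trace on $\ker\del\eta$ and
is therefore a multiple of $d\eta\wedge d^c\eta$ (as observed in
\cite[\S3]{Ko24}). Thus $d\eta\wedge\theta=0$, and $g(\eta)\theta$ is closed for
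every smooth function $g$.

Since $\int_X\theta\wedge\omega^{n-1}>0$, we can choose $g$ vanishing near $0$
with $\int_X(1-g(\eta))\,\theta\wedge\omega^{n-1}=0$. By solving Poisson's
equation on $X$, we find $u$ such that $\alpha:=(1-g(\eta))\,\theta+dd^cu$
satisfies $\alpha\wedge\omega^{n-1}=0$. By Stokes' theorem,
\[
\int_X\alpha^2\wedge\omega^{n-2}
=\int_X(1-g(\eta))^2\,\theta^2\wedge\omega^{n-2}=0,
\]
so $\alpha\equiv0$ by \eqref{eq:HR}. The metric $he^{-u}$ has curvature
$g(\eta)\theta$, which vanishes near $Y$.

\begin{thebibliography}{CFSTZ}

\bibitem[B]{B} M. Brunella, On K\"ahler surfaces with semipositive Ricci
curvature, Riv. Mat. Univ. Parma {\bf 1} (2010), 441--450.

\bibitem[CFSTZ]{CFSTZ} Y. Chen, S. Filip, S. Sun, V. Tosatti and J. Zhang,
Compact K\"ahler surfaces with semipositive anticanonical bundle,
arXiv:2609.26716.

\bibitem[De87]{De87} J.-P. Demailly, Mesures de Monge--Amp\`ere et mesures
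pluriharmoniques, Math. Z. {\bf 194} (1987), 519--564.

\bibitem[De12]{De} J.-P. Demailly, Complex Analytic and Differential Geometry,
online book, 2012.

\bibitem[Do]{Do} S. K. Donaldson, Boundary value problems for Yang--Mills fields,
J. Geom. Phys. {\bf 8} (1992), 89--122.

\bibitem[F]{F} S. V. Feklistov, Hartogs type extension theorem for the complement
of effective and numerically effective divisors, arXiv:2406.17655.

\bibitem[FS]{FS} S. Fu and M.-C. Shaw, The Diederich--Forn{\ae}ss exponent and
non-existence of Stein domains with Levi-flat boundaries, J. Geom. Anal.
{\bf 26} (2016), 220--230.

\bibitem[GR]{GR} H. Grauert and O. Riemenschneider, K\"ahlersche
Mannigfaltigkeiten mit hyper-$q$-konvexem Rand, in: Problems in Analysis,
Princeton Univ. Press, 1970, 61--79.

\bibitem[Ko22]{Ko22} T. Koike, On the complement of a hypersurface with flat
normal bundle which corresponds to a semipositive line bundle, arXiv:2009.07656.

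\bibitem[Ko24]{Ko24} T. Koike, Holomorphic foliation associated with a
semi-positive class of numerical dimension one, arXiv:2110.04864.

\bibitem[Ko25]{Ko25} T. Koike, Pluripotential geometry on semi-positive effective
divisors of numerical dimension one, arXiv:2511.13903.

\bibitem[NR]{NR} T. Napier and M. Ramachandran, The Bochner--Hartogs dichotomy
for weakly $1$-complete K\"ahler manifolds, Ann. Inst. Fourier {\bf 47} (1997),
1345--1365.

\bibitem[N]{N} S. Nemirovski, Stein domains with Levi-flat boundaries on compact
complex surfaces, Math. Notes {\bf 66} (1999), 522--525.

\bibitem[O]{O} T. Ohsawa, On the complement of effective divisors with
semipositive normal bundle, Kyoto J. Math. {\bf 52} (2012), 503--515.

\bibitem[T]{T} M. E. Taylor, Partial Differential Equations I: Basic Theory,
2nd ed., Springer, 2011.

\bibitem[U]{U} T. Ueda, On the neighborhood of a compact complex curve with
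topologically trivial normal bundle, J. Math. Kyoto Univ. {\bf 22} (1983),
583--607.

\end{thebibliography}
\end{document}
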